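# Particle mobility in a mean-field liquid is independent of local order but predictable from local structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how well the mobility of a particle can be predicted from its surroundings in a family of mean-field glass formers. Local energies and generic counts of structural motifs are statistically independent of mobility. In contrast, the best correlation $K_R$ attainable from $R$ shells of neighbors obeys a closed recursion and stays finite at the mode-coupling transition. There $1-K_R$ is of order $R^{-1/b}$, where $b$ is the von Schweidler exponent. Finally, we show that point-to-set overlaps attain this optimum when structural relaxation is exponential and fall short of it when relaxation is stretched.

---

The initial configuration of a supercooled liquid partly decides which particles will move. Averaging over many runs from one configuration isolates this influence and assigns each particle a mobility, or propensity [1,2]. What features of the configuration encode the mobility, and over what range, is still debated.

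Hocky, Coslovich, Ikeda and Reichman compared mobility with local energy and with the number of nearby locally preferred structures (LPS) in four simulated liquids [3]. The correlation was strong in the Wahnström mixture and very weak in the Gaussian core model, although the configuration as a whole mattered in both. They conjectured that the correlation is weak or absent whenever a liquid is mean-field-like. They also proposed that point-to-set (PTS) correlations [4] subsume specific measures of local order.

Later work has produced much better predictors. These use graph neural networks and averages over successive shells [5–7], directional information [8], cage centers [9], local entropy [10] and excitations [11]. Information-theoretic measures [12] and local PTS overlaps [13] have also been compared with dynamics, and mobility is correlated with structure even in a Mari–Kurchan liquid [14]. All these results are numerical, and a successful predictor gives only a lower bound on what can be predicted. Mean-field theory has supplied the variance of dynamical observables [15,16] but not, to our knowledge, the share of it that local structure explains.

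In this Letter we compute that share, optimized over all descriptors of a given range, in a solvable glass former. For this model we prove the conjecture of Ref. [3] for the kinds of descriptor used there, and show that it fails for local structure in general. We then find how the accuracy grows with the range, and how much of it PTS overlaps capture. Proofs are in the Supplemental Information (SI). Results on the $\alpha$ regime use the standard scaling law of mode-coupling theory (MCT) as input; the others do not.

The particles occupy a rooted tree and carry one real coordinate $x_i$ each. A bond of order $k$ joins a particle to $k$ children. Every particle above the last level has $z$ such bonds for each $k$ in a finite set. In units of temperature, the energy is

$$U=\frac12\sum_i\kappa_ix_i^2+\frac12\sum_a w_a^2,\qquad w_a=y_a-\frac{g_k}{\sqrt z}\prod_{j\in a}x_j .\tag{1}$$

The dynamics is $dx_i=-\partial_iU\,dt+\sqrt2\,dW_i$ at fixed $y_a$. As with the planted shifts of the Mari–Kurchan model [17], we draw $x$ and $y$ together with weight $e^{-U}$. The coordinates $x_i$ and the bond stresses $w_a$ are then independent Gaussian variables, and they constitute the structure.

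We follow the particle at the root. All other particles have $\kappa_i=1$, while the root has a weak trap $\kappa_0=\kappa$. We send $z$ and the depth of the tree to infinity and then let $\kappa\to0$, so that the tagged particle diffuses.

In this limit the autocorrelation $C(t)$ of a bulk coordinate and the mean-square displacement $\Delta(t)$ of the tagged particle obey

$$\dot C+C+M*\dot C=0,\qquad \chi+M*\chi=1,\qquad \chi=\dot\Delta/2 .\tag{2}$$

Here $*$ is convolution in time, $M=m(C)$, and $m(x)=\sum_kg_k^2x^k$. The first equation is that of schematic MCT and of the spherical mixed $p$-spin model [18,19]. We work in the liquid, where $C(\infty)=0$, and write $r=-\dot C$ and $\nu=-\dot M$.

Let $\mu(t)=\langle\delta x_0(t)^2\rangle_{\rm iso}$ be the mobility and $d(t)=\langle\delta x_0(t)\rangle_{\rm iso}$ the mean displacement. We find that $d$ is a centered Gaussian function of the structure, with variance $V$, and that

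$$\mu(t)=d(t)^2+\tfrac12\Delta(2t),\qquad V(t)=\Delta(t)-\tfrac12\Delta(2t).\tag{3}$$

The displacement at fixed structure is Gaussian too, so $\langle|\delta x_0|\rangle_{\rm iso}$ ranks configurations exactly as $\mu$ does. The structure accounts for a fraction $V^2/\Delta^2$ of the variance of $\delta x_0^2$. This single-particle analogue of the ratio $R_4$ [2,3] equals $1/4$ on the plateau.

Conventional local order detects none of this. Consider any descriptor that ignores $x_0$ and the signs of the stresses on the tagged particle's own bonds. It may depend on every other variable, at any distance; local and coarse-grained bond energies are examples. *Every such descriptor is asymptotically independent of the mobility.* The same holds for any nondegenerate, reflection-invariant count of motifs that involve a fixed number of the tagged particle's bonds (see SI). Pearson and Spearman coefficients therefore vanish, and the precision of Ref. [3] falls to the level of chance.

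The cause is that a cage made of many weak bonds has a self-averaging stiffness. MCT criticality plays no part. To see this, multiply the tagged particle's couplings by a random factor with two positive values. The bulk dynamics and its exponents do not change. But the term $\Delta(2t)/2$ in Eq. (3) now depends on the factor and grows linearly, while $V=o(t)$. The magnitude of the correlation between mobility and this scalar then tends to one at long times.

We now return to Eq. (1) and admit all descriptors. Let $K_R(t)$ be the supremum of the Pearson correlation between $\mu(t)$ and any function of the coordinates and stresses in the first $R$ shells. This is a ceiling for every order parameter or neural network with that receptive field. With the notation

$$[Y]_h(t,s)=\int_0^t\!dt'\!\int_0^s\!ds'\,h(t-t')\,h(s-s')\,Y(t',s'),$$

the exact result is

$$K_{R+1}(t)=\frac{[m(Q_R)]_\chi(t,t)}{V(t)},\qquad Q_{R+1}=Q_0+[m(Q_R)]_r,\qquad Q_0(t,s)=C(t)C(s).\tag{4}$$

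The ceiling is attained by the square of an explicit signed sum of stresses.

One might expect the number of shells needed for a given accuracy to diverge with the relaxation time. It does not. Define $\theta$ by $C(\theta)=C(t)^2$, and let $c=1+m(1)$. At any liquid state point and for any $0<u\le\theta$, we prove that

$$1-K_{R+1}(t)\le\frac{u\,\dot\Delta(2t)}{V(t)}\qquad\text{whenever}\qquad R\ge \ell(u)=50c\int_u^{3\theta}\frac{\log_2(2v/u)}{v^2\,\nu(v)}\,dv .\tag{5}$$

The range is controlled by the inverse of the logarithmic slope $v\nu(v)$ of the memory kernel. This quantity is unchanged when time is rescaled.

To approach the transition we set $m=(1-\epsilon)m_c$. We assume a generic discontinuous transition: $m_c(x)\le x/(1-x)$ on $(0,1)$ with equality only at the plateau $q$, together with $m_c'(0)<1$ and $\lambda=(1-q)^3m_c''(q)/2<1$. The von Schweidler exponent $b\in(0,1]$ solves $\Gamma(1+b)^2/\Gamma(1+2b)=\lambda$ [19]. Let $\epsilon\to0$ with $t/\tau_\alpha$ fixed. Then each $K_R$ has a positive limit, and for all large $R$

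$$c_1R^{-1/b}\le 1-K_R\le c_2R^{-1/b}.\tag{6}$$

The positive constants depend only on $m_c$ and $t/\tau_\alpha$. Equation (6) is our main result. A finite number of shells predicts mobility to any prescribed accuracy even as $\tau_\alpha$ diverges, and no descriptor converges with a better exponent. The exponent depends on the system through the stretching of the relaxation.

Pure models, with a single bond order $k\ge2$, have $b=1$ and can be solved completely. At every time in the $\alpha$ regime,

$$K_{R+1}=\Big(1-\frac{1-K_R}{k}\Big)^{k},\qquad K_0=0 .\tag{7}$$

For $k=2$ the first three shells give $1/4$, $25/64$ and $0.48$, and $1-K_R\sim4/R$. Every model with more than one bond order has $b<1$.

We turn last to PTS correlations. Following the cavity protocol of Ref. [3], we freeze shell $R$ and let the interior relax. The long-time value of $\mu$ in this cavity measures the loss of overlap and is itself a descriptor of range $R$. In the $\alpha$ regime its correlation with the bulk mobility is

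$$K_R^{\rm PTS}(t)=\frac1{m_c(q_{R-1})\,V(t)},\qquad q_R=\frac{m_c(q_{R-1})}{1+m_c(q_{R-1})},\qquad q_0=1.\tag{8}$$

The $q_R$ are the usual PTS overlaps on a tree [20]. In pure models $K_R^{\rm PTS}=K_R$ for every $R\geq1$, so the cavity overlap is an optimal local predictor. When $b<1$, however,

$$\lim_{R\to\infty}K_R^{\rm PTS}(t)=\frac{\Delta_{\rm pl}}{2\Delta(t)-\Delta(2t)}<1=\lim_{R\to\infty}K_R(t),\tag{9}$$

where $\Delta_{\rm pl}$ is the plateau of $\Delta$. The overlap records the particle's offset from its cage center. It misses the predictable drift of the cage that accompanies stretched relaxation.

In conclusion, a mean-field liquid can show no correlation between mobility and local order while its mobility is almost fully determined by nearby structure. The information is directional, which is consistent with the gains reported in Refs. [8,9]. Our results are exact for Eq. (1), where $R$ is a distance on a tree. They do not include activated processes, and we have not established them for the liquids of Ref. [3]. They do suggest a test: in the Gaussian core model, mobility should correlate much more strongly with $|\langle\delta\mathbf r_i\rangle_{\rm iso}|^2$ than with any LPS count.

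---

## Supplemental Information

### The model at large connectivity

We expand observables in tree polynomials, a device known from the analysis of message-passing algorithms [21]. For now $0<\kappa\le1$.

A *shape* is either the leaf $e$, of depth zero, or an ordered tuple $\omega=(\omega_1,\dots,\omega_k)$ of shapes, one level deeper than its deepest entry. Take the shapes as an orthonormal basis of a Hilbert space, extend tuples multilinearly, and put $G[\psi]=\sum_kg_k(\psi,\dots,\psi)$. Then $G[\psi]\perp e$ and

$$\langle G[\psi],G[\psi']\rangle=m(\langle\psi,\psi'\rangle).$$

For a particle $i$ define

$$X^i_e=\sqrt{\kappa_i}\,x_i,\qquad X^i_\omega=z^{-1/2}\sum_aw_a\prod_{l=1}^kX^{j_l(a)}_{\omega_l}.\tag{S1}$$

The sum runs over the $z$ bonds of order $k$ that join $i$ to children $j_1(a),\dots,j_k(a)$. We extend $X$ linearly and omit the index at the root.

The $X_\omega$ are multilinear in independent Gaussians and are orthonormal. Their degree is fixed, so all their moments are bounded uniformly in $z$. By the central limit theorem, any finite family of them is asymptotically standard Gaussian.

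Let $f_\kappa=\sqrt\kappa\,e-G[e]$, so that $\partial_0U=X_{f_\kappa}$. Define operators by induction on depth:

$$A_\kappa=|f_\kappa\rangle\langle f_\kappa|+B,\qquad Be=0,\qquad B\omega=\sum_l(\omega_1,\dots,A_1\omega_l,\dots,\omega_k).$$

Let $\mathcal L=\sum_i(\partial_i^2-\partial_iU\,\partial_i)$ be the generator, with derivatives taken at fixed $y$. We claim that, as $z\to\infty$,

$$\mathcal LX_\omega=-X_{A_\kappa\omega}+o(1),\qquad\sum_i\partial_iX_\omega\,\partial_iX_{\omega'}=\langle\omega,A_\kappa\omega'\rangle+o(1).\tag{S2}$$

The errors vanish in $L^2$, and hence in every $L^p$ because the degrees are fixed.

The proof is by induction on depth. The first relation is exact for $e$. For a tuple, the law of large numbers gives

$$\partial_0X_\omega=-\frac{g_k}{z}\sum_a\prod_lx_{j_l}X^{j_l}_{\omega_l}=\langle f_\kappa,\omega\rangle+o(1),\qquad\partial_0^2X_\omega=0 .$$

The root therefore contributes the rank-one term to both relations.

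The particles in the branch of bond $a$ act only on the term $F_a=w_a\prod_lX^{j_l}_{\omega_l}$. Their part of the generator gives

$$w_a\sum_l\big(\mathcal L^{j_l}X^{j_l}_{\omega_l}\big)\prod_{l'\ne l}X^{j_{l'}}_{\omega_{l'}}+z^{-1/2}Y_a .$$

Here $\mathcal L^j$ is the generator of the isolated subtree of $j$. The polynomial $Y_a$ collects the terms containing the coupling of bond $a$, and has bounded moments.

Given $x_0$, the whole expression has mean zero, since the branch dynamics preserves its conditional equilibrium measure. The first term has mean zero because it is odd in $w_a$. The $Y_a$ are thus conditionally independent and centered, and their contribution $z^{-1}\sum_aY_a$ vanishes. By induction, the first terms sum to $-X_{B\omega}$. Their errors add in quadrature, because the $w_a$ are independent and centered.

In the second relation of (S2), the branches contribute an average of $z$ conditionally independent terms. By induction its limit is $\sum_l\langle\omega_l,A_1\omega_l'\rangle\prod_{l'\ne l}\delta_{\omega_{l'}\omega'_{l'}}=\langle\omega,B\omega'\rangle$. This proves (S2).

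Induction also gives $0\le A_\kappa\le cn$ as a quadratic form on shapes with at most $n$ vertices. Each application of $A_\kappa$ adds a bounded number of vertices, so $\|A_\kappa^j\omega\|\le({\rm const})^jj!$. By Nelson's analytic vector theorem [22], $A_\kappa$ is essentially self-adjoint on the span of the shapes. Put $\psi^\kappa_t=\exp(-tA_\kappa)e$ and $\psi_t=\psi_t^1$.

Let $P_n$ project onto shapes with at most $n$ vertices, orthogonally in the graph norm of $A_\kappa$, and let $h_s=P_n\psi^\kappa_{t-s}$. Then $h_t=e$, and $\dot h_s-A_\kappa h_s\to0$ uniformly on $[0,t]$ as $n\to\infty$. Itô's formula for $X_{h_s}$ along a trajectory gives

$$\sqrt\kappa\,x_0(t)=X_{h_0}\big|_{\text{time }0}+\int_0^t\big(X_{\dot h_s}+\mathcal LX_{h_s}\big)\,ds+\text{martingale}.$$

The process is stationary, so (S2) applies at every time. Send $z\to\infty$ and then $n\to\infty$. The integral vanishes in $L^2$, and the quadratic variation of the martingale tends to the constant

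$$2\int_0^t\langle\psi_s^\kappa,A_\kappa\psi_s^\kappa\rangle\,ds=1-\|\psi^\kappa_t\|^2.$$

By the martingale central limit theorem, the displacement at fixed structure is Gaussian with a nonrandom variance. Its mean is $d=X_{\mathbf d_t}$, with $\mathbf d_t=(\psi^\kappa_t-e)/\sqrt\kappa$, understood as a limit of finite sums. Since $\Delta(t)=2(1-\langle e,\psi_t^\kappa\rangle)/\kappa$, Eq. (3) follows. All moments of $\delta x_0$ are bounded, so Eq. (3) holds in $L^2$.

Now put $C=\langle e,\psi_t\rangle$ and $\chi=\dot\Delta/2=\langle f_\kappa,\psi^\kappa_t\rangle/\sqrt\kappa$. Since $\exp(-sB)G[e]=G[\psi_s]$, Duhamel's formula gives

$$\mathbf d_t=-\sqrt\kappa\,e\int_0^t\chi(s)\,ds+\int_0^t\chi(t-s)\,G[\psi_s]\,ds .\tag{S3}$$

Projecting on $f_\kappa$ yields $\chi+\kappa\int_0^t\chi+M*\chi=1$. The cases $\kappa=1$ and $\kappa\to0$ are the two equations in (2). For $\kappa=1$ we have $\chi=r$, so

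$$\psi_t=C(t)\,e+\int_0^tr(t-s)\,G[\psi_s]\,ds,\qquad r=C-M*r.\tag{S4}$$

By the spectral theorem, $C$, $M$, $r$, $\nu$ and $\chi$ are completely monotone. In particular they are positive, nonincreasing and log-convex.

For a function of one time we write $C_u(t,s)=C(t+s+u)$, and likewise $M_u$, $r_u$ and $\nu_u$. Inserting (S3) and (S4) in $\langle\psi_t,\psi_s\rangle$ and $\langle\psi^\kappa_t,A_\kappa\psi^\kappa_s\rangle$ gives

$$C_0=Q_0+[M_0]_r,\qquad\chi(t+s)=\chi(t)\chi(s)+[\nu_0]_\chi .\tag{S5}$$

The second identity holds for every $\kappa$, and so also with $r$ in place of $\chi$. The relation $\langle\psi_t,\psi_s\rangle=C(t+s)$ used here is the familiar one for equilibrium clones [23].

### Local energy and locally preferred structures

Let $\mathcal G$ denote all variables except $x_0$ and the signs of the stresses on the root's bonds. Given $\mathcal G$, each $X_\omega$ with $\omega\neq e$ is a sum of $z$ terms with independent random signs. The conditional covariances tend to $\delta_{\omega\omega'}$ by the law of large numbers, and the moment bounds give Lindeberg's condition.

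The conditional law of $d$ therefore tends to the same Gaussian as its unconditional law, and ${\rm Var}\,\mathbb E[\mu|\mathcal G]\to0$. This proves independence, and the vanishing of the Pearson coefficient uniformly over all functions of $\mathcal G$.

A motif count is a sum, over tuples of a fixed number of root bonds, of a uniformly bounded function of their stresses and branches. Reflection invariance means that this function is unchanged when all root stresses are reversed together. Its conditional mean given one bond and its branch is then even in that bond's stress.

We call the count nondegenerate if the variance of this conditional mean stays bounded away from zero. By Hoeffding's projection [24], the standardized count then equals a sum of these conditional means, up to $o(1)$ in $L^2$. That sum is a function of $\mathcal G$, so the result extends to the count. Nondegeneracy is needed: it excludes, for example, the squared total force.

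### Mobility correlation and predictability

Let $\mathcal B_R$ denote the coordinates up to depth $R$ and the stresses of the bonds joining them. Let $\Pi_R$ project onto shapes of depth at most $R$.

If $\omega$ has depth at most $R$, then $X_\omega$ is a function of $\mathcal B_R$. Otherwise each of its monomials contains an unobserved variable to the first power, and $\mathbb E[X_\omega|\mathcal B_R]=0$.

For two shapes deeper than $R$, consider $\mathbb E[X_\omega X_{\omega'}|\mathcal B_R]$. Terms from different root bonds vanish, by conditional independence. The remaining terms form an average over $z$ independent branches, which tends to $\delta_{\omega\omega'}$. Hence

$$\mathbb E[\mu|\mathcal B_R]=d_R^2+{\rm const}+o(1),\qquad d_R=X_{\Pi_R\mathbf d_t}.$$

The conditional mean maximizes the Pearson correlation, and $d_R$ and $d$ are Gaussian. Therefore

$$K_R=\big({\rm Var}\,d_R^2\,/\,{\rm Var}\,d^2\big)^{1/2}=\|\Pi_R\mathbf d_t\|^2/V.$$

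Put $Q_R(t,s)=\langle\Pi_R\psi_t,\Pi_R\psi_s\rangle$. Since $\Pi_{R+1}G[\psi]=G[\Pi_R\psi]$, Eqs. (S3) and (S4) give Eq. (4) as $\kappa\to0$. They also give $V=[M_0]_\chi(t,t)$.

### The range needed for prediction

We prove Eq. (5) at time $t_*$, working on the square $0\le t,s\le t_*$. Log-convexity of $C$ gives $\theta\ge2t_*$.

By Eqs. (4) and (S5), $Q_R$ increases with $R$ and stays below $C_0$. The error $\delta_R=C_0-Q_R$ obeys

$$\delta_{R+1}=F[\delta_R],\qquad F[\delta]=[m(C_0)-m(C_0-\delta)]_r .$$

The map $F$ is increasing and concave, with $F[0]=0$. We compare $\delta_R$ with $D_u=C_0-C_u$, the error produced by a time shift $u$.

*Action of $F$ on a time shift.* Write the first identity of (S5) at $(t+u,s)$ and split the first time integral at $u$. This gives

$$D_u-F[D_u]=\int_0^ur(t+u-v)\,J(s,v)\,dv,\qquad J(s,v)=C(s)-\int_0^sr(s-s')M(s'+v)\,ds' .$$

Since $M$ decreases, (S4) gives $J\ge r(s)\ge0$. Using (S4) at time $s+v$ instead,

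$$J=C(s)-C(s+v)+r(s+v)+\int_s^{s+v}r(s')M(s+v-s')\,ds'.$$

Bounding $M$ by $m(1)$, we obtain

$$0\le D_u-F[D_u]\le D_u(t,0)\,\big\{c\,D_u(s,0)+r(s)\big\}.\tag{S6}$$

Define the positive linear operator $\Lambda_uY=[m'(C_u)Y]_r$. The tangent inequality for the convex function $m$, together with $F[D_u]\le D_u$, gives

$$\delta_{R+1}-D_u\le\Lambda_u(\delta_R-D_u).\tag{S7}$$

*Contraction.* For $u\le\theta$ let $I(u)=\int_u^{3\theta}dv/(v^2\nu(v))$. We show that

$$\Lambda_u^nr_u\le\frac{16c\,I(u)}{n}\,r_u .\tag{S8}$$

Put $y=t+s+u$ and $W=\Omega(y)\,r_u$, with the nondecreasing weight

$$\Omega(y)=16c\int_u^{\max(u,\,4y/3)}\frac{dv}{v^2\nu(v)} .$$

On the square, $\Omega(y)\le16cI(u)$. Note that $m'(C_u)r_u=\nu_u$. The second identity of (S5), written for $r$ at $(t+u,s)$, shows that $\Lambda_ur_u\le r_u$. It also gives

$$W-\Lambda_uW\ge\Omega(y)\,r(t+u)\,r(s)+\int_0^{t+u}\!\!dt'\!\int_0^s\!ds'\,r(t+u-t')\,r(s-s')\,\nu(y')\,\big\{\Omega(y)-\Omega(y')\big\},$$

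where $y'=t'+s'$.

By symmetry we may take $s\le t$, so that $s\le y/2$. Keep only $t'\le y/4$, where $y'\le3y/4$. Since $r$ and $\nu$ decrease,

$$W-\Lambda_uW\ge\big\{\Omega(y)-\Omega(3y/4)\big\}\,r(y)\,\Big\{r(s)+\frac{y\nu(y)}4\big(1-C(s)\big)\Big\}.$$

The first brace is at least $4c/(y\nu(y))$, because $1/\nu$ increases. For the last brace, (S4) implies $r+c(1-C)\ge1$, and $y\nu(y)\le\int_0^y\nu\le c$. The last brace is therefore at least $y\nu(y)/4c$, and $W-\Lambda_uW\ge r_u$.

Applying $\Lambda_u^j$ and summing gives $n\Lambda_u^nr_u\le\sum_{j<n}\Lambda_u^jr_u\le W$. This is (S8).

*Halving the shift.* Say that $H(u)$ holds at step $R$ if $\delta_R\le D_u+u\,r_u$ on the square. For $u\ge\theta$ it holds at $R=0$, since $Q_0\ge C(\theta)\geq C_u$.

If $H(2u)$ holds, then $\delta_R\le D_u+3u\,r_u$, because $r$ decreases. By (S7) and (S8), $H(u)$ then holds after $\lceil48cI(u)\rceil$ further steps. This number is at most $50cI(u)$, since $cI(u)\ge\ln3$.

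Sum over the shifts $2^ju<\theta$. At most $\log_2(2v/u)$ of them lie below a given $v$, so the total number of steps is at most $\ell(u)$. Thus $R\ge\ell(u)$ implies $\delta_R\le D_u+ur_u\le2u\,r_0$. Finally, by Eq. (4), convexity of $m$ and (S5),

$$V(1-K_{R+1})\le[m'(C_0)\,\delta_R]_\chi\le2u\,[\nu_0]_\chi\le2u\,\chi(2t_*).$$

This is Eq. (5).

### Behavior at the mode-coupling transition

We use the $\alpha$-scaling law of MCT [19] in the following form. As $\epsilon\to0$ there is a time $\tau_\alpha\to\infty$ such that $C(\tau_\alpha t)\to\phi(t)$ for $t>0$. The master function satisfies $\phi(\infty)=0$ and $q-\phi(t)\sim t^b$ as $t\to0$. It is the solution of the limiting MCT equation with this short-time form.

From now on, times are in units of $\tau_\alpha$. Complete monotonicity passes to the limit and implies convergence of derivatives. It also gives $\rho=-\dot\phi\sim b\,t^{b-1}$.

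The measure $r\,dt$ converges weakly to $\mathsf r$, which consists of an atom $1-q$ at zero and the density $\rho$. By Eq. (2), $\chi\,dt$ converges to a measure $\mathsf x$ with Laplace transform $1/(\zeta\hat M(\zeta))$, where $\hat M$ is the transform of $m_c(\phi)$. Its atom at zero is $1/m_c(q)=\Delta_{\rm pl}/2$. The unscaled functions $r$ and $\chi$ tend to zero at these times, so

$$\mathsf r*m_c(\phi)=\phi,\qquad\mathsf x*m_c(\phi)=1.\tag{S9}$$

By induction, the bounded functions $Q_R$ converge locally uniformly for $t,s>0$. The limits of $Q_R$ and $K_R$ obey Eq. (4) with $\phi$, $\mathsf r$ and $\mathsf x$ in place of $C$, $r$ and $\chi$.

*Upper bound.* At fixed scaled $u$, the integral $\ell(u)$ converges to the same expression with $\nu=m_c'(\phi)\rho$. This function is at least a constant times $v^{b-1}$ on $(0,3\theta]$, so $\ell(u)=O(u^{-b})$. Taking $u$ to be a large multiple of $R^{-1/b}$ in Eq. (5) gives the upper bound of Eq. (6).

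*Lower bound.* Put $\eta=q-\phi(u)$. The function $\phi(t)-\phi(t+u)$ is log-convex and equals $\eta$ at $t=0^+$. Hence $D_u(t,0)D_u(s,0)\le\eta\,D_u(t,s)$, and the limit of (S6) gives

$$F[D_u]\ge(1-c\eta)\,D_u .$$

Log-convexity of $\phi$ gives $\delta_0\ge(1-q)\phi(t+s)$ and $D_u\le(\eta/q)\,\phi(t+s)$. Thus $\delta_0\ge D_u$ for small $u$. Since $F$ is increasing and concave with $F[0]=0$, iteration yields $\delta_R\ge(1-c\eta)^RD_u$.

Choose $\eta=1/(2cR)$, so that $u\sim(2cR)^{-1/b}$. Then

$$\delta_R(t,t)\ge\tfrac12D_u(t,t)\ge\tfrac12u\,\rho(2t+u).$$

Keeping only the atom of $\mathsf x$ in Eq. (4), and using $Q_R(t,t)\ge\phi(t)^2$, we find

$$V(1-K_{R+1})\ge\frac{m_c'(\phi(t)^2)}{m_c(q)^2}\,\delta_R(t,t).$$

This completes the proof of Eq. (6).

*Pure and mixed models.* At the transition, the weights $g_k^2q^k/m_c(q)$ define a distribution of $k$ with mean $1/(1-q)$ and variance $(2\lambda-1)q/(1-q)^2$. So $\lambda=1/2$ and $b=1$ in pure models, and $b<1$ in all others.

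In a pure model $q=1-1/k$. After a change of time unit, $\phi=qe^{-t}$ solves (S9), because $\mathsf r*e^{-kt}=(1-q)e^{-t}$. Also $\mathsf x*e^{-kt}=1/m_c(q)$, so $V=1/m_c(q)$. Equation (4) then gives $Q_R=a_Re^{-t-s}$, with

$$a_R/q=q+(1-q)K_R,\qquad K_{R+1}=(a_R/q)^k.$$

This is Eq. (7).

### Cavity overlaps

Freezing shell $R$ leaves the derivation of (S2)–(S4) unchanged, except that leaves at depth $R$ have no dynamics. The resulting operators act on finitely many shapes. We take the cavity time to infinity after the limits in $z$ and $\kappa$.

For a bulk particle $R$ levels above the boundary, $\psi_t$ tends to the projection $n_R$ of $e$ on the kernel of its operator. Let $q_R=\langle e,n_R\rangle=\|n_R\|^2$, with $n_0=e$. The long-time limit of (S4) gives

$$n_R=q_R\,e+(1-q_R)\,G[n_{R-1}],\qquad q_R=(1-q_R)\,m(q_{R-1}).$$

For the tagged particle, Eq. (2) gives $\int_0^\infty\chi=1/m(q_{R-1})$ in the cavity. By (S3), its long-time mean displacement is represented by

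$$\mathbf p=G[n_{R-1}]/m(q_{R-1}),\qquad\|\mathbf p\|^2=1/m(q_{R-1}).$$

The cavity descriptor is $X_{\mathbf p}^2$ plus a constant. The squares of two centered, jointly Gaussian variables have the square of their correlation, so

$$K_R^{\rm PTS}=\frac{\langle\mathbf p,\mathbf d_t\rangle^2}{\|\mathbf p\|^2\,V}.$$

The overlaps $O_R(t)=\langle n_R,\psi_t\rangle$ with the unconstrained dynamics obey

$$O_0=C,\qquad O_R=q_RC+(1-q_R)\,r*m(O_{R-1}).$$

By (S9) and induction, each tends to $\phi$ in the $\alpha$ regime. Hence

$$\langle\mathbf p,\mathbf d_t\rangle=\frac{\chi*m(O_{R-1})}{m(q_{R-1})}\to\frac1{m_c(q_{R-1})},$$

which proves Eq. (8).

In a pure model, $K_{R+1}^{\rm PTS}=(q/q_R)^k$ and $q/q_R=q+(1-q)K_R^{\rm PTS}$, with $K_0^{\rm PTS}=0$. This is again the recursion (7), so the cavity overlap is optimal.

In general $q_R$ decreases to $q$, which gives the limit in Eq. (9). We have $V(0^+)=\Delta_{\rm pl}/2$ and $\dot V=\dot\Delta(t)-\dot\Delta(2t)$. The completely monotone function $\dot\Delta$ is either strictly decreasing or constant. If it is constant, then $1/\hat M$ is affine in $\zeta$, so $m_c(\phi)$ is an exponential and $b=1$. For $b<1$ we therefore have $V(t)>\Delta_{\rm pl}/2$ at every $t>0$, and the inequality in Eq. (9) is strict.

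---

## References

[1] A. Widmer-Cooper, P. Harrowell and H. Fynewever, Phys. Rev. Lett. **93**, 135701 (2004).

[2] L. Berthier and R. L. Jack, Phys. Rev. E **76**, 041509 (2007).

[3] G. M. Hocky, D. Coslovich, A. Ikeda and D. R. Reichman, Phys. Rev. Lett. **113**, 157801 (2014); arXiv:1402.6709.

[4] J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004).

[5] V. Bapst *et al.*, Nat. Phys. **16**, 448 (2020).

[6] E. Boattini, F. Smallenburg and L. Filion, Phys. Rev. Lett. **127**, 088007 (2021).

[7] G. Jung *et al.*, "Roadmap on machine learning glassy dynamics," arXiv:2311.14752.

[8] F. S. Pezzicoli, G. Charpiat and F. P. Landes, arXiv:2211.03226.

[9] R. M. Alkemade, F. Smallenburg and L. Filion, arXiv:2301.13106.

[10] J. Wu, W. Kob, Y. Wang and Z. Zhang, arXiv:2609.05276.

[11] M. Pica Ciamarra, J. C. Dyre, E. Lerner and M. Wyart, arXiv:2603.05209.

[12] R. L. Jack, A. J. Dunleavy and C. P. Royall, Phys. Rev. Lett. **113**, 095703 (2014).

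[13] P. Charbonneau, E. Dyer, J. Lee and S. Yaida, J. Stat. Mech. (2016) 074004.

[14] Y. Nishikawa, A. Ikeda and L. Berthier, arXiv:2204.05130.

[15] S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Eur. Phys. J. E **34**, 102 (2011).

[16] G. Biroli, P. Charbonneau, G. Folena, Y. Hu and F. Zamponi, Phys. Rev. Lett. **128**, 175501 (2022).

[17] R. Mari and J. Kurchan, J. Chem. Phys. **135**, 124504 (2011); F. Krzakala and L. Zdeborová, Phys. Rev. Lett. **102**, 238701 (2009).

[18] A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92**, 257 (1993).

[19] W. Götze, *Complex Dynamics of Glass-Forming Liquids: A Mode-Coupling Theory* (Oxford University Press, 2009).

[20] A. Montanari and G. Semerjian, J. Stat. Phys. **124**, 103 (2006).

[21] A. Montanari and A. S. Wein, arXiv:2212.06996; C. Jones and L. Pesenti, arXiv:2404.07881.

[22] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Theorem X.39.

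[23] A. Barrat, R. Burioni and M. Mézard, J. Phys. A **29**, 1311 (1996).

[24] W. Hoeffding, Ann. Math. Stat. **19**, 293 (1948).
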